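\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Hn}{H_{\mathrm{nor}}}
\newcommand{\Hp}{H_{\mathrm{pur}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\baselineskip 18pt

\title[Adjoints of commuting subnormal operators]{Cyclic and hypercyclic adjoints of commuting subnormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
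We prove that if a commuting family of subnormal operators on a separable Hilbert space has no normal direct summand, then the family of adjoints has a cyclic vector. This settles the several-variable form of the Deddens--Wogen problem. No common normal extension is required, and the conclusion can fail for each individual polynomial in the family. We then characterize, in terms of local spectra, the subnormal tuples whose adjoints are hypercyclic. For pure tuples, hypercyclicity of the adjoint passes to all finite direct sums.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One of the first questions to ask about an operator is how many vectors are needed to generate the space on which it acts. For normal operators the answer is given by multiplicity theory: Bram \cite{B55} showed that a normal operator is cyclic exactly when its spectral multiplicity is one. A subnormal operator may also need any number of generators, but its adjoint behaves quite differently. The backward shift, for instance, is cyclic even when its multiplicity is countably infinite. In 1976 Deddens and Wogen asked whether the adjoint of every \emph{pure} subnormal operator, that is, one with no normal direct summand, is cyclic. Throughout the paper, Hilbert spaces are complex and separable, and subspaces are closed.

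The case of pure isometries is due to Sarason. Wogen \cite{W78} found a single vector that is cyclic for the adjoints of all non-scalar analytic Toeplitz operators. His theorem was carried over to other spaces of analytic functions by Chan \cite{C88} and by Bourdon and Shapiro \cite{BS90}. Clancey and Rogers \cite{CR78} obtained cyclic adjoints under assumptions on the spectrum. The question of Deddens and Wogen was finally answered in the affirmative by Feldman \cite{F99}. We refer to \cite{F11} for an account of this history, and to \cite{C91} for the general theory.

The corresponding problems for several operators go back to Feldman (see \cite{F07}, \cite{F08}, \cite{F11}): \emph{does every pure subnormal tuple have a cyclic adjoint, and which subnormal tuples have hypercyclic adjoints?} We answer both questions. The first answer holds for arbitrary commuting families.

\begin{theorem}\label{mainresult}
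Let $\cS$ be a commuting family of subnormal operators on $H$. Suppose that there is no non-zero subspace that reduces all members of $\cS$ and on which all of them are normal. Then the unital algebra generated by $\{S^*:S\in\cS\}$ has a dense $G_\delta$ set of cyclic vectors.
\end{theorem}

Commuting subnormal operators need not have commuting normal extensions (Abrahamse \cite{A78}, Lubin \cite{L78}), so the theorem covers more than subnormal tuples. It cannot be obtained by applying Feldman's theorem to a well chosen function of the tuple. In Example \ref{nosingle} we exhibit a pure subnormal pair $S$ such that $f(S)^*$ has no finite generating set for any polynomial $f$.

A commuting tuple $T=(T_1,\dots,T_d)$ is \emph{hypercyclic} if there is a vector $x$ such that the vectors $T^\alpha x=T_1^{\alpha_1}\cdots T_d^{\alpha_d}x$, where $\alpha$ runs over all multi-indices, form a dense set. For one operator the picture is complete. Godefroy and Shapiro \cite{GS91} treated adjoints of multipliers on spaces of analytic functions. Feldman, Miller and Miller \cite{FMM02} proved that the adjoint of a hyponormal operator $T$ is hypercyclic if and only if the local spectrum $\sigma_T(y)$ of each non-zero vector $y$ meets both the open unit disc $\DD$ and the complement of its closure. For several operators, Feldman \cite{F07} studied multipliers on spaces of analytic functions on a planar open set. For pairs, and for open sets with finitely many components, he showed that hypercyclicity forces some monomial in the pair to be hypercyclic. He also showed that this fails when there are infinitely many components. In the general criterion, therefore, the monomial has to depend on the vectors being tested.

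\begin{theorem}\label{mainhyper}
For a pure subnormal tuple $S=(S_1,\dots,S_d)$ on $H\neq\{0\}$ the following are equivalent.
\begin{enumerate}
\item $S^*=(S_1^*,\dots,S_d^*)$ is hypercyclic.
\item Every finite direct sum $S^*\oplus\dots\oplus S^*$ is hypercyclic.
\item For every weakly compact set $W\subseteq H\setminus\{0\}$ there is a multi-index $\alpha$ such that, for all $y\in W$, the set $\sigma_{S^\alpha}(y)$ meets both $\DD$ and $\CC\setminus\overline{\DD}$.
\end{enumerate}
\end{theorem}

Section \ref{cyclic} contains the proof of Theorem \ref{mainresult} and two examples that mark its limits. In Section \ref{hyper} we deduce Theorem \ref{mainhyper}, and then remove the assumption of purity. The arguments rely on normal extensions, and tuples of general hyponormal operators are not considered.

\section{Definitions and Preliminaries}\label{def}

We write $\mathcal{B}(H)$ for the bounded operators on $H$. For $\mathcal{F}\subseteq\mathcal{B}(H)$ and $x\in H$, let $[\mathcal{F};x]$ be the smallest subspace that contains $x$ and is invariant under all members of $\mathcal{F}$. The vector $x$ is \emph{cyclic} for $\mathcal{F}$ if $[\mathcal{F};x]=H$. We put $\mathcal{F}^*=\{T^*:T\in\mathcal{F}\}$. For every subspace $M$, the set
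\begin{equation}\label{gdelta}
\{x\in H: M\subseteq[\mathcal{F};x]\}
\end{equation}
is a $G_\delta$. Indeed, if $(y_j)$ is dense in $M$, it is the intersection over $j$ and $k$ of the open sets of those $x$ for which $\norm{Ax-y_j}<1/k$ for some $A$ in the unital algebra generated by $\mathcal{F}$.

An operator $S\in\mathcal{B}(H)$ is \emph{subnormal} if it is the restriction to $H$ of a normal operator $N$ on a space $K\supseteq H$, which we take to be separable. Whenever such an extension is fixed, $E(\cdot)$ denotes the spectral measure of $N$ and $P$ the orthogonal projection of $K$ onto $H$. Then $K\ominus H$ is invariant under $N^*$, and
\begin{equation}\label{inter}
PN^*=S^*P.
\end{equation}
A \emph{subnormal tuple} is the restriction of a commuting tuple of normal operators to a common invariant subspace.

\begin{definition}
The \emph{normal part} of a family $\cS\subseteq\mathcal{B}(H)$ is the largest subspace $\Hn$ that reduces every member of $\cS$ and on which every member is normal. We put $\Hp=H\ominus\Hn$, and call $\cS$ \emph{pure} if $\Hn=\{0\}$.
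\end{definition}

Explicitly, $\Hn$ consists of the vectors $y$ such that $(S^*S-SS^*)By=0$ for all $S\in\cS$ and all $B$ in the unital $*$-algebra generated by $\cS$. It follows that the restriction of $\cS$ to $\Hp$ is pure, and that $\{S\oplus S:S\in\cS\}$ is pure whenever $\cS$ is.

The next two lemmas are standard. The first uses the Fuglede--Putnam theorem: if $N_1$, $N_2$ are normal and $XN_1=N_2X$, then $XN_1^*=N_2^*X$.

\begin{lemma}\label{normalpart}
Let $S$ be subnormal, with normal extension $N$ and normal part $H_0$.
\begin{enumerate}
\item If $M$ is invariant under $S$ and $S|_M$ is normal, then $M$ reduces both $N$ and $S$. Consequently $H_0$ is the largest subspace of $H$ that reduces $N$.
\item $H_0$ is invariant under every operator that commutes with $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P_M$ be the projection onto $M$. For $y\in M$ we have
$$\norm{P_MN^*y}=\norm{(S|_M)^*y}=\norm{Sy}=\norm{N^*y},$$
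so $N^*y\in M$. Thus $M$ reduces $N$, and hence $S$ by \eqref{inter}. Conversely, a subspace of $H$ that reduces $N$ reduces $S$ to a normal operator.

(2) If $XS=SX$, then $X|_{H_0}:H_0\to K$ intertwines the normal operators $N|_{H_0}$ and $N$, so it intertwines their adjoints. The closure of $XH_0$ is therefore a subspace of $H$ that reduces $N$.
\end{proof}

The second lemma is a form of Bram's theorem \cite{B55}. It uses Lavrentiev's theorem: on a compact subset of $\CC$ with empty interior and connected complement, every continuous function is a uniform limit of polynomials.

\begin{lemma}\label{bram}
\begin{enumerate}
\item Let $\mu$ be a finite Borel measure on $\CC$ and let $\eta>0$. There is a compact set $\Delta$ with $\mu(\CC\setminus\Delta)<\eta$ on which $z$ is a uniform limit of polynomials in $\bar z$.
\item Let $N$ be normal on $K$. The vectors $u$ with $Nu\in[N^*;u]$ form a dense $G_\delta$ subset of $K$, and for each of them $[N^*;u]$ reduces $N$.
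\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a countable dense family of horizontal lines and a countable dense family of vertical lines, all of measure zero. Take a compact set $\Delta$ that misses these lines and has $\mu(\CC\setminus\Delta)<\eta$. The union of the lines is connected and dense, so $\Delta$ has empty interior and connected complement. Apply Lavrentiev's theorem to the function $\bar z$ and take complex conjugates.

(2) The set is a $G_\delta$, as for \eqref{gdelta}. Given $v\in K$, apply (1) to the measure $\ip{E(\cdot)v}{v}$. Then $u=E(\Delta)v$ belongs to the set and $\norm{u-v}^2<\eta$. The last assertion holds because $N$ commutes with $N^*$.
\end{proof}

Finally, the \emph{local spectrum} $\sigma_T(y)$ of $T\in\mathcal{B}(H)$ at $y$ is the complement of the union of the open sets on which the equation $(T-\lambda)f(\lambda)=y$ has an analytic $H$-valued solution. If $N$ is normal, these solutions are unique, and for a closed set $F$ one has $\sigma_N(y)\subseteq F$ if and only if $y\in E(F)K$ (see \cite{LN00}).

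\section{Every pure commuting family has a cyclic adjoint}\label{cyclic}

Our first step concerns a single operator which may have a large normal part. It says that a typical vector still generates the whole pure part. For pure operators this is Feldman's theorem \cite{F99}. We give a direct proof, based on the fact that $K\ominus H$ is large in the sense of convergence in measure.

\begin{proposition}\label{oneop}
Let $S\in\mathcal{B}(H)$ be subnormal, with normal part $H_0$. Then $H\ominus H_0\subseteq[S^*;x]$ for a dense $G_\delta$ set of vectors $x\in H$.
\end{proposition}

\begin{proof}
Fix a normal extension $N$ on $K$ and put $G=K\ominus H$. Let $\mu$ be a probability measure with the same null sets as $E(\cdot)$. For each $v\in K$ we then have $\norm{E(\Omega)v}\to0$ as $\mu(\Omega)\to0$.

Claim 1: For every $w\in K\ominus H_0$ and $\eta>0$ there are $g\in G$ and a Borel set $\Delta$ such that
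\begin{equation}\label{inmeasure}
\mu(\CC\setminus\Delta)<\eta\quad\text{and}\quad\norm{E(\Delta)(w-g)}<\eta .
\end{equation}

Let $D$ be the set of all $w\in K$ for which \eqref{inmeasure} can be achieved for every $\eta>0$. It is closed, and by intersecting the sets $\Delta$ we see that it is a linear subspace. It contains $G$, and it is invariant under $N^*$ because $G$ is. Let $w\in D$ and $\eta>0$. By Lemma \ref{bram}(1) there are a set $\Delta'$ with $\mu(\CC\setminus\Delta')<\eta/2$ and a polynomial $p$ such that
$$\norm{E(\Delta')(Nw-p(N^*)w)}<\eta/2.$$
As $p(N^*)w\in D$, we obtain \eqref{inmeasure} for $Nw$. So $D$ reduces $N$. Its orthogonal complement is a subspace of $H$ that reduces $N$, and by Lemma \ref{normalpart} it lies in $H_0$. This proves Claim 1.

Claim 2: For $y\in H\ominus H_0$ and $\veps>0$, the open set
$$\mathcal{O}=\{x\in H:\norm{p(S^*)x-y}<\veps\text{ for some polynomial }p\}$$
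is dense in $H$.

Let $x\in H$, and write $x=x_0+x_1$ with $x_0\in H_0$ and $x_1\in H\ominus H_0$. Fix $\delta>0$ with $\delta\norm{x_0}<\veps$. For a given $\eta>0$, let $g$ and $\Delta$ be as in Claim 1 for the vector $w=x_1-y/\delta$. Put $Q=E(\Delta)$ and $v'=g+y/\delta$. For $t>0$ define
$$v=Q(x_0+v')+t(I-Q)v'.$$
Since $v'-x_1=g-w$, we have
$$\norm{v-x}\leq\eta+\norm{(I-Q)x}+t\norm{v'}.$$
Choosing first $\eta$ and then $t$, we can make $v$ as close to $x$ as we wish.

The bounded operator $B=\delta Q+\delta t^{-1}(I-Q)$ is a Borel function of $N$, and
$$Bv=\delta Qx_0+\delta g+y.$$
Because $Pg=0$, this gives $\norm{PBv-y}\leq\delta\norm{x_0}<\veps$. By Lemma \ref{bram}(2) there are vectors $u$ arbitrarily close to $v$ such that $[N^*;u]$ reduces $N$ and $\norm{PBu-y}<\veps$. For such a vector $Bu\in[N^*;u]$, so there is a polynomial $p$ with $\norm{Pp(N^*)u-y}<\veps$. By \eqref{inter} this means that $Pu\in\mathcal{O}$. Since $\norm{Pu-x}\leq\norm{u-x}$, Claim 2 follows.

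To finish, let $y$ run over a countable dense subset of $H\ominus H_0$, let $\veps=1/k$, and apply Baire's theorem.
\end{proof}

Theorem \ref{mainresult} is the case $\Hn=\{0\}$ of the following statement.

\begin{theorem}\label{general}
Let $\cS$ be a commuting family of subnormal operators on $H$. Then $\Hp\subseteq[\cS^*;x]$ for a dense $G_\delta$ set of vectors $x\in H$.
\end{theorem}

\begin{proof}
Call a subspace $M$ \emph{attainable} if it is invariant under $\cS^*$ and the $G_\delta$ set $\{x:M\subseteq[\cS^*;x]\}$ is dense. The zero subspace is attainable. By Baire's theorem, so is the closed span of countably many attainable subspaces. Since $H$ is separable, there is a largest attainable subspace $M$. Its orthogonal complement $L$ is invariant under $\cS$.

Fix $S\in\cS$, and let $L_0\subseteq L$ be the normal part of the subnormal operator $S|_L$. By Lemma \ref{normalpart}(2), $L_0$ is invariant under all members of $\cS$. Hence
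$$M'=H\ominus L_0=M\oplus(L\ominus L_0)$$
is invariant under $\cS^*$. We show that $M'$ is attainable.

Let $P_L$ be the projection onto $L$. The inverse image under $P_L$ of a dense $G_\delta$ subset of $L$ is a dense $G_\delta$ subset of $H$. By Proposition \ref{oneop}, there is therefore a dense $G_\delta$ set of vectors $x\in H$ that satisfy both
$$M\subseteq[\cS^*;x]\quad\text{and}\quad L\ominus L_0\subseteq[(S|_L)^*;P_Lx].$$
Take such an $x$ and put $V=[\cS^*;x]$. Since $M\subseteq V$, we have $P_LV=V\cap L$. This subspace contains $P_Lx$ and is invariant under $(S|_L)^*=P_LS^*|_L$. So it contains $L\ominus L_0$, and $M'\subseteq V$.

By the maximality of $M$ we get $L_0=L$. Thus every member of $\cS$ is normal on $L$, and $L$ reduces it by Lemma \ref{normalpart}(1). Therefore $L\subseteq\Hn$, that is, $\Hp\subseteq M$.
\end{proof}

The normal part is thus the only obstruction to cyclicity.

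\begin{corollary}
Let $\cS$ be a commuting family of subnormal operators. Then $\cS^*$ has a cyclic vector if and only if the von Neumann algebra $\mathcal{R}$ generated by the restriction of $\cS$ to $\Hn$ has a cyclic vector.
\end{corollary}

\begin{proof}
For necessity, project a cyclic vector onto $\Hn$. Conversely, suppose that $\mathcal{R}$ has a cyclic vector. It is abelian by the Fuglede--Putnam theorem, so it is unitarily equivalent to $L^\infty(\nu)$ acting on $L^2(\nu)$ for some finite measure $\nu$. Its cyclic vectors are the functions that are non-zero almost everywhere, and they form a dense $G_\delta$ set.

By separability, $\mathcal{R}$ is generated by the restrictions $N_1,N_2,\dots$ of countably many members of $\cS$. By Lemma \ref{bram}(2), a dense $G_\delta$ set of vectors $u\in\Hn$ are cyclic for $\mathcal{R}$ and satisfy $N_ju\in[N_j^*;u]$ for all $j$. For such $u$ the subspace $[\{N_j^*\}_j;u]$ is also invariant under every $N_j$, so it equals $\Hn$. Together with Theorem \ref{general}, this gives a vector $x$ such that $[\cS^*;x]$ contains $\Hp$ and projects onto $\Hn$. This vector is cyclic.
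\end{proof}

The cyclicity in Theorem \ref{mainresult} may require the whole family.

\begin{example}\label{nosingle}
Let $V$ be volume measure on the bidisc, and put
$$H=\Bigl\{y\in L^2(\DD^2,V):\int yp\,dV=0\text{ for all polynomials }p(z_1,z_2)\Bigr\}.$$
Each $f\in H^\infty(\DD^2)$ is a bounded pointwise limit of polynomials, so multiplication by $f$ restricts to an operator $M_f$ on $H$. By Lemma \ref{normalpart}, the normal part of the subnormal pair $(M_{z_1},M_{z_2})$ reduces both coordinate multiplications on $L^2(\DD^2,V)$. It is therefore of the form $L^2(\Omega)$ for a Borel set $\Omega$. Then $1_\Omega\in H$, which forces $V(\Omega)=0$. So the pair is pure, and its adjoint is cyclic.

On the other hand, \emph{no $M_f^*$ with $f\in H^\infty(\DD^2)$ has a finite generating set.} Suppose first that $f$ is not constant. Near a point where $df\neq0$, it is the first coordinate of a holomorphic chart. So there are a disc $D$ and a biholomorphic map $\Phi$, from a neighbourhood of $\overline{D}\times\overline{\DD}$ onto an open subset of $\DD^2$, with $f(\Phi(\zeta,w))=\zeta$. Put $J=\abs{\det\Phi'}^2$. Let $A_0^2$ be the space of functions in the Bergman space of $\DD$ that vanish at the origin. For $u\in L^2(D;A_0^2)$, define $Xu$ to be $(u/J)\circ\Phi^{-1}$ on $\Phi(D\times\DD)$ and zero elsewhere. The operator $X$ is bounded and bounded below. For every polynomial $p$, the mean value property in the variable $w$ gives
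$$\int (Xu)\,p\,dV=\int_D\int_\DD u(\zeta,w)\,p(\Phi(\zeta,w))\,dA(w)\,dA(\zeta)=0,$$
where $A$ is area measure. Hence the range of $X$ is a subspace of $H$. It reduces $M_f$, and on it $M_f^*$ is similar to multiplication by $\bar\zeta$ on $L^2(D;A^2_0)$. The latter operator has no finite generating set, because $A_0^2$ is infinite dimensional. This proves the assertion for non-constant $f$. It also shows that $H$ is infinite dimensional, which settles the case of constant $f$.
\end{example}

With Wogen's theorem in mind, Feldman asked whether the adjoints of the pure operators in the dual algebra of one subnormal operator have a common cyclic vector. For pairs the answer is negative, already in the norm closed algebra. The example is in the spirit of the work of Ross and Wogen \cite{RW04} on normal operators.

\begin{example}\label{nocommon}
Let $U$ be the unilateral shift on $H^2$. On $H=L^2([0,1];H^2)$ consider the pure subnormal pair given by $(S_1y)(t)=Uy(t)$ and $(S_2y)(t)=ty(t)$. \emph{For every $x\in H$, the norm closed unital algebra generated by $S_1$ and $S_2$ contains a pure operator $T$ such that $x$ is not cyclic for $T^*$.}

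We may assume $x\neq0$. Choose a compact set $C\subseteq[0,1]$ of positive measure on which $\norm{x(t)}$ is bounded below, and let $\nu$ be normalized Lebesgue measure on $C$. There is a continuous map $b:[0,1]\to\overline{\DD}$ that carries $\nu$ to normalized area measure. To obtain one, compose $t\mapsto\nu([0,t])$ with Hilbert's measure preserving curve onto the unit square, and then with $(r,s)\mapsto\sqrt{r}e^{2\pi is}$. For a small constant $c>0$, put
$$\rho(t)=c(1-\abs{b(t)})+\operatorname{dist}(t,C),\qquad T=b(S_2)+\rho(S_2)S_1.$$
Then $T$ is the direct integral of the operators $T_t=b(t)+\rho(t)U$. These are pure for almost every $t$, since $\rho>0$ almost everywhere, so $T$ is pure.

For a polynomial $g$ and $\zeta\in\DD$, let $m_g(\zeta)^2$ be the mean of $\abs{g}^2$ over the disc $D_\zeta$ with centre $\zeta$ and radius $\varrho=(1-\abs{\zeta})/2$. If $g(\zeta+w)=\sum a_kw^k$, then $m_g(\zeta)^2=\sum\abs{a_k}^2\varrho^{2k}/(k+1)$. For $t\in C$ with $\zeta=b(t)\in\DD$, the Cauchy--Schwarz inequality gives
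$$\norm{g(T_t)-g(\zeta)I}\leq\sum_{k\geq1}\abs{a_k}(2c\varrho)^k\leq\kappa\,m_g(\zeta),\qquad \kappa^2=\sum_{k\geq1}(k+1)(2c)^{2k}.$$
If $w\in D_\zeta$, then $\abs{\zeta-w}<1-\abs{w}<3\varrho$. Hence, by Fubini's theorem, $\int_\DD m_g^2\,dA\leq9\int_\DD\abs{g}^2\,dA$. Fix $c$ so that $3\kappa\leq1/2$, and define
$$(\Lambda g)(t)=\ip{g(T_t)x(t)}{x(t)}/\norm{x(t)}^2\qquad(t\in C).$$
The two estimates give $\norm{\Lambda g-g\circ b}\leq s/2$ in $L^2(\nu)$, where $s=\norm{g\circ b}$. The unit vector $\sqrt2\,\bar b\in L^2(\nu)$ is orthogonal to every $g\circ b$, so
$$\norm{\Lambda g-\sqrt2\,\bar b}\geq\sqrt{1+s^2}-s/2\geq\sqrt3/2.$$
Thus $\Lambda$ does not have dense range, and there is a non-zero $\varphi\in L^2(\nu)$ with $\int\varphi\,\Lambda g\,d\nu=0$ for all $g$. Put $y(t)=\varphi(t)x(t)/\norm{x(t)}^2$ on $C$ and $y(t)=0$ elsewhere. Then $y$ is a non-zero element of $H$, and $\ip{g(T)y}{x}=0$ for all $g$. So $y$ is orthogonal to $[T^*;x]$.
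\end{example}

\section{Hypercyclic tuples}\label{hyper}

In this section $H\neq\{0\}$, and $S=(S_1,\dots,S_d)$ is a commuting tuple \emph{all of whose monomials $S^\alpha$ are subnormal}. Every subnormal tuple has this property, and Theorem \ref{mainhyper} will be proved in this generality. We write $S^{*\alpha}=(S^\alpha)^*$, $\abs{\alpha}=\alpha_1+\dots+\alpha_d$ and $\one=(1,\dots,1)$.

We first record two reductions. If $S_j$ is not injective, then the vectors $S^{*\alpha}x$ with $\alpha_j>0$ lie in a proper subspace, which is nowhere dense. So deleting the non-injective coordinates does not change the set of vectors with dense orbit under $S^*$. The adjoints of the remaining coordinates have dense range, so they map this set into itself. Consequently the set is dense if it is not empty. Together with Baire's theorem, this shows that $S^*$ is hypercyclic if and only if it is \emph{transitive}: for any non-empty open sets $\mathcal{O}_1$, $\mathcal{O}_2$, some $S^{*\alpha}\mathcal{O}_1$ meets $\mathcal{O}_2$.

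For a subnormal operator $T$ and $r>0$, put
$$L_T(r)=\{y:\sigma_T(y)\subseteq\{\abs{\lambda}\leq r\}\},\qquad U_T(r)=\{y:\sigma_T(y)\subseteq\{\abs{\lambda}\geq r\}\}.$$
The following lemma is the local spectral duality that underlies \cite{FMM02}. We include a proof of the form that we need.

\begin{lemma}\label{duality}
Let $T\in\mathcal{B}(H)$ be subnormal and let $r>0$. Then $L_T(r)$ and $U_T(r)$ are closed subspaces, and the following hold.
\begin{enumerate}
\item If $y\in L_T(r)$, then $\norm{Ty}\leq r\norm{y}$. If $y\in U_T(r)$, then $y=Ty'$ for some $y'$ with $\norm{y'}\leq\norm{y}/r$.
\item Every vector in $L_T(r)^\perp$ is a limit of vectors $v$ for which there are $w_n\in H$ with $T^{*n}w_n=v$ and $r^n\norm{w_n}\to0$.
\item Every vector in $U_T(r)^\perp$ is a limit of vectors $u$ with $r^{-n}\norm{T^{*n}u}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a normal extension of $T$. For a closed set $F$ and $y\in H$, we have $\sigma_T(y)\subseteq F$ if and only if $y\in E(F)K$ and $(N-\lambda)^{-1}y\in H$ for all $\lambda\notin F$. Here the inverse is taken in $E(F)K$. Expanding in power series at infinity and at zero, we get
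\begin{align*}
L_T(r)&=H\cap E(\abs{z}\leq r)K,\\
U_T(r)&=\{y\in H\cap E(\abs{z}\geq r)K:N^{-m}y\in H\text{ for all }m\geq1\}.
\end{align*}
This proves that both subspaces are closed, and it proves (1).

(2) The vectors $Pk$, with $k\in E(\abs{z}\geq s)K$ for some $s>r$, form a linear manifold whose orthogonal complement in $H$ is $L_T(r)$. For $v=Pk$ take $w_n=P(N^*)^{-n}k$. Then $T^{*n}w_n=v$ by \eqref{inter}, and $\norm{w_n}\leq s^{-n}\norm{k}$.

(3) Let $X$ be the linear manifold of all $u\in H$ with $\sum_{n\geq1}r^{-2n}\norm{T^{*n}u}^2<\infty$. It suffices to show that every $y\perp X$ belongs to $U_T(r)$.

In $H\oplus\ell^2(H)$, let $Z$ be the linear span of the vectors $(r^{-n}T^nv,-v\delta_n)$, where $v\in H$, $n\geq1$, and $v\delta_n$ is the sequence with $v$ in position $n$ and zeros elsewhere. Then $Z^\perp$ consists of the vectors $(u,(r^{-n}T^{*n}u)_n)$ with $u\in X$. Hence $(y,0)$ lies in the closure of $Z$. In other words, there are finitely supported sequences $(v_{k,n})_{n\geq1}$ such that, as $k\to\infty$,
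$$\sum_n\norm{v_{k,n}}^2\to0\quad\text{and}\quad\sum_nr^{-n}T^nv_{k,n}\to y.$$
Fix $m\geq1$ and put $w_k=\sum_{n\geq m}r^{-n}T^{n-m}v_{k,n}\in H$. Then $T^mw_k\to y$. For $0<s<r$ and $Q=E(\abs{z}\leq s)$, the Cauchy--Schwarz inequality gives
$$\norm{Qw_k}\leq\sum_{n\geq m}r^{-n}s^{n-m}\norm{v_{k,n}}\to0.$$
Therefore $Qy=\lim_kN^mQw_k=0$. As $s<r$ was arbitrary, $y\in E(\abs{z}\geq r)K$. Moreover,
$$(I-Q)w_k=N^{-m}(I-Q)T^mw_k\to N^{-m}y.$$
Thus $N^{-m}y=\lim_kw_k\in H$, as required.
\end{proof}

We pass from local spectra to approximation by means of the following remark. Given $x_1,\dots,x_q\in H$ and $\veps>0$, the set
\begin{equation}\label{W}
W=\{y\in H:\norm{y}\leq1,\ \max_i\abs{\ip{y}{x_i}}\geq\veps\}
\end{equation}
is weakly compact and does not contain $0$. If a subspace $M$ misses $W$, then $\operatorname{dist}(x_i,M^\perp)<\veps$ for all $i$.

Theorem \ref{mainresult} enters through the next proposition. Its proof is related to an argument of Grivaux \cite{G05}, who showed that if $T$ is hypercyclic and $T\oplus T$ is cyclic, then $T\oplus T$ is hypercyclic.

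\begin{proposition}\label{sequence}
Suppose that $S^*$ is hypercyclic, and let $e\in\Hn$. Then there are multi-indices $\alpha_k$ and vectors $e_k\in\Hn$, with $e_k\to e$ and $S^{*\alpha_k}e_k\to e$, that have the following property. If $(y_k)$ is a sequence in $\Hp$ such that $(y_k)$ and $(S^{\alpha_k}y_k)$ are both bounded, then both are weakly null.
\end{proposition}

\begin{proof}
The restriction of $S\oplus S$ to $\Hp\oplus\Hp$ is pure. By Theorem \ref{mainresult} its adjoint has a cyclic vector, which we write as $(x_2,-x_1)$. By transitivity there are multi-indices $\alpha_k$ and vectors $e_k\in\Hn$, $u_k\in\Hp$ such that
$$e_k+u_k\to e+x_1\quad\text{and}\quad S^{*\alpha_k}(e_k+u_k)\to e+x_2.$$
Let $(y_k)$ be as in the statement, and let $(y,y')$ be the weak limit of a subsequence of $(y_k,S^{\alpha_k}y_k)$. For every multi-index $\gamma$ we have
$$\ip{S^\gamma S^{\alpha_k}y_k}{u_k}=\ip{S^\gamma y_k}{S^{*\alpha_k}u_k}.$$
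In the limit this becomes $\ip{y'}{S^{*\gamma}x_1}=\ip{y}{S^{*\gamma}x_2}$. So $(y,y')$ is orthogonal to $(S^{*\gamma}x_2,-S^{*\gamma}x_1)$ for all $\gamma$, and $y=y'=0$.
\end{proof}

The conclusion also applies to sequences $(y_k)$ defined only for infinitely many $k$, since we may put $y_k=0$ for the other indices.

\begin{proof}[Proof of Theorem \ref{mainhyper}]
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Take $(\alpha_k)$ from Proposition \ref{sequence}, and write $T_k=S^{\alpha_k}$. Suppose that no $\alpha_k$ works for $W$. Then there are vectors $y_k\in W$ that belong to $L_{T_k}(1)$ for infinitely many $k$, or to $U_{T_k}(1)$ for infinitely many $k$. We apply Lemma \ref{duality}(1) along these indices. In the first case $(y_k)$ and $(T_ky_k)$ are bounded. In the second case $y_k=T_ky_k'$ with $(y_k')$ bounded. In either case $(y_k)$ is weakly null along these indices, and so $0\in W$. This is a contradiction.

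(3)$\Rightarrow$(2). Let $x_1,\dots,x_q$ and $x_1',\dots,x_q'$ be vectors in $H$, and let $\veps>0$. Form the set $W$ of \eqref{W} from these $2q$ vectors. Let $\alpha$ be given by (3), and put $T=S^\alpha$. Both $L_T(1)$ and $U_T(1)$ miss $W$. By Lemma \ref{duality} there are vectors $u_i$, $v_i$, $w_{i,n}$ with
$$\norm{u_i-x_i}<\veps,\quad\norm{v_i-x_i'}<\veps,\quad T^{*n}u_i\to0,\quad T^{*n}w_{i,n}=v_i,\quad w_{i,n}\to0.$$
For large $n$ and all $i$, the vector $u_i+w_{i,n}$ is within $\veps$ of $x_i$, and its image under $S^{*n\alpha}$ is within $\veps$ of $x_i'$. So the direct sum of $q$ copies of $S^*$ is transitive.
\end{proof}

A single normal operator is never hypercyclic, but a normal tuple on a finite dimensional space can be (see \cite{F08}). A full characterization must therefore allow a normal part. By the first reduction above, there is no loss in assuming that the coordinates are injective.

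\begin{theorem}\label{full}
Let $S=(S_1,\dots,S_d)$ be a commuting tuple of injective operators all of whose monomials are subnormal. Put $R=\max(1,\norm{S_1},\dots,\norm{S_d})^d$. Then $S^*$ is hypercyclic if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] $\Hn$ is finite dimensional and, if it is not zero, the restriction of $S^*$ to it is hypercyclic.
\item[(b)] For every weakly compact set $W\subseteq\Hp\setminus\{0\}$ and every $\eta>0$ there is a multi-index $\alpha$ such that $\norm{(S^\alpha-I)|_{\Hn}}<\eta$ and, for all $y\in W$,
$$\sigma_{S^\alpha}(y)\cap\{\abs{\lambda}<1/R\}\neq\emptyset\quad\text{and}\quad\sigma_{S^{\alpha+\one}}(y)\cap\{\abs{\lambda}>R\}\neq\emptyset.$$
\end{enumerate}
\end{theorem}

\begin{proof}
When $\Hn$ has finite dimension $m$, we fix an orthonormal basis of joint eigenvectors in it. We regard $D^\alpha=S^{*\alpha}|_{\Hn}$ as an element of the group $\Gamma=(\CC\setminus\{0\})^m$ of invertible diagonal matrices. The restriction of $S^*$ to $\Hn$ is hypercyclic exactly when the elements $D^\alpha$ are dense in $\Gamma$.

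Suppose that $S^*$ is hypercyclic. If $\Hn\neq\{0\}$, the restriction of $S^*$ to $\Hn$ has a vector with dense orbit. By the spectral theorem we may identify $\Hn$ with some $L^2(\mu)$ so that this vector is the constant $1$, and each $S_j^*$ acts as multiplication by a function $\varphi_j$. By injectivity, $\varphi_j\neq0$ almost everywhere. If $h$ is a bounded real measurable function, then $e^h$ is an almost everywhere limit of monomials in the $\varphi_j$. So $h$ is an almost everywhere limit of linear combinations of the $d$ functions $\log\abs{\varphi_j}$. A finite dimensional space of functions is closed under convergence in measure, and therefore $\dim L^2(\mu)\leq d$. This proves (a).

Now apply Proposition \ref{sequence} to a vector $e\in\Hn$ with no zero coordinate. Then $D^{\alpha_k}\to I$. Suppose that the condition on local spectra in (b) fails for infinitely many of the $\alpha_k$. Then, for infinitely many $k$, there are vectors $y_k\in W$ that all satisfy the same one of the two conditions
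$$y_k\in U_{S^{\alpha_k}}(1/R),\qquad y_k\in L_{S^{\alpha_k+\one}}(R).$$
In the first case $y_k=S^{\alpha_k}y_k'$ for a bounded sequence $(y_k')$ in $\Hp$, so $(y_k)$ is weakly null. In the second case $(S^\one y_k)$ and $(S^{\alpha_k}S^\one y_k)$ are bounded, so $(S^\one y_k)$ is weakly null. Since $S^\one$ is injective, $(y_k)$ is weakly null as well. Either way $0\in W$, a contradiction. This proves (b).

Conversely, assume (a) and (b). Let $x,x'\in\Hp$ and $\veps>0$, and let $e,e'\in\Hn$ have no zero coordinate. To prove transitivity, it suffices to find a vector within $2\veps$ of $e+x$ which some $S^{*\gamma}$ maps to within $2\veps$ of $e'+x'$. The set $\mathcal{O}=\{g\in\Gamma:\norm{ge-e'}<\veps\}$ is open and non-empty. For $g\in\Gamma$ put $\ell(g)=(\log\abs{g_1},\dots,\log\abs{g_m})\in\mathbb{R}^m$.

Claim: There is a constant $C$ such that for every $g\in\Gamma$ there is a multi-index $\beta$ with $D^\beta g\in\mathcal{O}$ and $\abs{\beta}\leq C(1+\norm{\ell(g)})$.

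This is trivial if $m=0$. Otherwise the elements $D^\beta$ are dense in $\Gamma$. By compactness, finitely many of them suffice to move every $g$ with $\norm{\ell(g)}\leq1$ into $\mathcal{O}$. There is also a finite set $\mathcal{F}$ of multi-indices such that every unit vector in $\mathbb{R}^m$ is within $1/2$ of $\ell(D^\beta)$ for some $\beta\in\mathcal{F}$. If $\norm{\ell(g)}>1$, apply this to the unit vector $-\ell(g)/\norm{\ell(g)}$. We obtain $\beta\in\mathcal{F}$ with
$$\norm{\ell(D^\beta g)}\leq\norm{\ell(g)}-1/2.$$
After at most $2\norm{\ell(g)}$ such steps we reach the compact set $\{\norm{\ell}\leq1\}$, and the Claim is proved.

Form the set $W$ of \eqref{W} in $\Hp$ from $x$ and $x'$. Take $\alpha$ from (b), with $\eta$ so small that $C\norm{\ell(D^\alpha)}\leq1/2$. Apply Lemma \ref{duality}(3) to $S^\alpha|_{\Hp}$ with $r=1/R$, and Lemma \ref{duality}(2) to $S^{\alpha+\one}|_{\Hp}$ with $r=R$. We obtain $u,v,w_n\in\Hp$ with $\norm{u-x}<\veps$, $\norm{v-x'}<\veps$ and
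$$R^n\norm{S^{*n\alpha}u}\to0,\qquad S^{*n(\alpha+\one)}w_n=v,\qquad R^n\norm{w_n}\to0.$$
For $n\geq2C$, the Claim applied to $g=D^{n\alpha}$ gives $\beta_n$ with $\abs{\beta_n}\leq C+n/2\leq n$ such that $\gamma_n=n\alpha+\beta_n$ satisfies $D^{\gamma_n}\in\mathcal{O}$. Both $\beta_n$ and $n\one-\beta_n$ are multi-indices of length at most $nd$, so the corresponding monomials in $S^*$ have norm at most $R^n$. Putting $w_n'=S^{*(n\one-\beta_n)}w_n$, we get
$$S^{*\gamma_n}u\to0,\qquad w_n'\to0,\qquad S^{*\gamma_n}w_n'=v.$$
For large $n$, the vector $e+u+w_n'$ is within $2\veps$ of $e+x$. Its image under $S^{*\gamma_n}$ is $D^{\gamma_n}e+S^{*\gamma_n}u+v$, which is within $2\veps$ of $e'+x'$. Hence $S^*$ is transitive, and so it is hypercyclic.
\end{proof}

\end{document}
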